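\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof#1. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ade}{\mathbb A}
\newcommand{\mb}{\mathbf}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\bigO}{\operatorname{O}}

\title{Divergent and closed torus orbits over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $S$-arithmetic quotient of a semisimple group of rank $k$ over a global field of any characteristic, and let $A$ be a closed subgroup of rank $r$ of a product of local tori. If $r>k$, we prove that every $A$-orbit returns to a compact subset of $X$ on a set of measure at least $c\,t^{r-k}$ in the ball of radius $t$ of $A$, and that this exponent is optimal. If $r=k$, we prove that the divergence of an orbit is always caused by finitely many rational vectors. This establishes, over all global fields and for all $S$, the two rigidity assertions of a conjecture of Weiss, proved for real groups by Weiss and by Solan-Tamam. As a consequence, we obtain the Tomanov-Weiss classification of divergent and closed orbits of maximal split tori for all semisimple groups in positive characteristic.
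\end{abstract}

\section{Introduction}\label{sec:intro}

Since the work of Dani \cite{Dan}, divergent orbits of diagonalisable groups have been the dynamical counterpart of singular systems of linear forms. Some of these orbits diverge for an \emph{obvious} reason: finitely many rational vectors take turns in becoming short. One-parameter groups usually have many other divergent orbits. In contrast, Margulis \cite[Appendix]{TW} showed that the divergent orbits of the full diagonal group in the space of real lattices are all rational. Tomanov-Weiss \cite{TW} extended this to real arithmetic quotients, and classified the closed orbits of maximal split tori.

For a real diagonalisable group of dimension $r$ acting on an arithmetic quotient of rational rank $k$, Weiss \cite[Conj.~4.11]{Wei1} conjectured that no orbit diverges if $r>k$, that all divergent orbits are obvious if $r=k$, and that non-obvious ones exist if $r<k$. The first assertion was proved in \cite{CM} for $k\leq2$ and in \cite{Wei2} in general. The second one was proved by Solan-Tamam \cite{ST}, and a corrected form of the third one by Tamam \cite{Tam}. To our knowledge, the first two assertions have remained open when the acting group has components at finite places, apart from the case of maximal split tori over number fields \cite{Tom} and of the full diagonal subgroup of $\operatorname{PGL}_n$ at one place of a function field \cite{DPS}. In this paper we prove them over every global field, the first one in a sharp quantitative form. We do not consider the range $r<k$.

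Let $K$ be a global field, and let $S$ be a finite nonempty set of places of $K$ containing the archimedean ones. Let $K_S=\prod_{v\in S}K_v$, and let $\mathcal O_S$ be the ring of $S$-integers. We fix a connected semisimple $K$-group $\mb G$, of $K$-rank $k$, and an $S$-arithmetic subgroup $\Ga$ of $\mb G(K)$. We set $G=\mb G(K_S)$ and $X=G/\Ga$.

For every $v\in S$, let $\mb T_v$ be a (possibly trivial) $K_v$-torus of $\mb G$, with maximal $K_v$-split subtorus $\mb T^d_v$. Let $A$ be a closed subgroup of $T=\prod_{v\in S}\mb T_v(K_v)$, with Haar measure $m_A$. The logarithms of the absolute values of the characters define a proper morphism $\log$ from $T$ to a Euclidean space (see Subsection \ref{subsec:tori}). The \emph{rank} $r$ of $A$ is the dimension of the linear span of $\log A$. An orbit $Ax$ is \emph{divergent} if $a\mapsto ax$ is a proper map.

Our first result implies that no orbit diverges when $r>k$.

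\begin{theo}\label{theo:recur}
Assume that $r>k$. For every compact subset $C$ of $X$, there exist a compact subset $C'$ of $X$ and $c>0$ such that, for all $x\in C$ and $t\geq1$,
\[
m_A\big(\{a\in A:\ |\log a|\leq t,\ ax\in C'\}\big)\geq c\;t^{\,r-k}\,.
\]
\end{theo}

The exponent $r-k$ cannot be increased, see the end of Subsection \ref{subsec:recur}. We are not aware of this estimate in the literature, even for real groups.

If $V$ is a $K$-rational representation of $\mb G$ with a given basis, we denote by $\|\cdot\|_v$ the maximum of the normalised absolute values of the coordinates at the place $v$. We set $\|gy\|_S=\prod_{v\in S}\|g_vy\|_v$ for $g\in G$ and $y\in V$. Our second result treats the critical rank.

\begin{theo}\label{theo:obvious}
Assume that $r=k\geq1$, and let $g\in G$. The orbit $Ag\Ga$ is divergent if and only if there exist nonzero $K$-rational vectors $y_1,\dots,y_m$ in $K$-rational representations of $\mb G$ and $c,\epsilon>0$ such that
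\[
\forall\;a\in A,\qquad \min_{1\leq j\leq m}\|a\,g\,y_j\|_S\leq c\;e^{-\epsilon\,|\log a|}\,.
\]
\end{theo}

For tori containing a maximal split torus, the description is completely algebraic.

\begin{theo}\label{theo:max}
Let $S'$ be a nonempty subset of $S$. Assume that $\mb T_v^d$ is a maximal $K_v$-split torus of $\mb G$ for $v\in S'$, and that $\mb T_v$ is trivial for $v\in S\smallsetminus S'$. Let $g\in G$.
\begin{enumerate}
\item\label{max1} Assume that $T$ is not compact. Then $Tg\Ga$ is divergent if and only if $S'$ consists of one place $v$ and the torus $g_v^{-1}\mb T^d_v\,g_v$ is defined and split over $K$.
\item\label{max2} There exists a compact subset of $X$ which meets every $T$-orbit.
\item\label{max3} If $S'\neq S$, then $Tg\Ga$ is closed if and only if it is divergent. If $S'=S$, then $Tg\Ga$ is closed if and only if there exists a $K$-torus $\mb H$ of $\mb G$ such that $\mb T^d_v\subset g_v\mb H\,g_v^{-1}\subset\mb T_v$ for every $v\in S$.
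\end{enumerate}
\end{theo}

\begin{coro}\label{coro:forms}
Let $n\geq2$. For every $v\in S$, let $f_v$ be a product of $n$ linearly independent linear forms on $K_v^{\,n}$, and let $f=(f_v)_{v\in S}$. If $f(\mathcal O_S^{\,n})$ has no accumulation point in $K_S$, then there exists $f_0\in K[x_1,\dots,x_n]$ such that $f_v\in K_v^\times f_0$ for every $v\in S$.
\end{coro}

In characteristic zero, Theorem \ref{theo:max} and Corollary \ref{coro:forms} are due to Tomanov-Weiss \cite{TW} and Tomanov \cite{Tom}. In positive characteristic, Assertion \eqref{max1} for $\operatorname{PGL}_n$ and one place is due to Dang-Paulin-Sayous \cite{DPS}, and the other cases appear to be new. We make no assumption on the characteristic, and $\mb G$ need not be split.

\medskip
We now outline the proofs. As in \cite{Wei2,ST}, we cover the part of an orbit lying far out in $X$ by regions indexed by the maximal parabolic $K$-subgroups, at most $k$ of which meet at any point. Topological arguments with covers of diagonal orbits also appear in \cite{McM}. Since $A$ may be totally disconnected, we draw these regions in the real vector space spanned by $\log A$. We define them by comparing adelic heights, which avoids Zassenhaus neighbourhoods and exponential maps. This gives maps from spheres to the Tits building of $\mb G$ over $K$ (Section \ref{sec:regions}). Theorem \ref{theo:recur} follows because this building has dimension $k-1$.

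When $r=k$, the large spheres in a divergent orbit all define the same top-dimensional cycle of the building. The proof of \cite{ST} also rests on a nontrivial cycle, studied through the shape of the sets of the cover. Our main observation (Proposition \ref{prop:cones}) needs no information on their shape: whichever weight one selects at each vertex of the cycle, the cones spanned by its chambers cover the dual space. One selection gives Theorem \ref{theo:obvious}, and two others give Theorem \ref{theo:max} \eqref{max1} (Sections \ref{sec:rank} and \ref{sec:max}).

The proof of Assertion \eqref{max2} uses finite sets of expanding elements, a device of Margulis and Tomanov-Weiss. In Section \ref{sec:closed}, the passage from closed to divergent orbits through a centraliser, and the application to forms, follow \cite{TW,Tom}.

\section{Background material}\label{sec:back}

We refer to \cite{Bor,BoT} for algebraic groups. Unless otherwise stated, we assume that $k\geq1$.

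\subsection{Parabolic subgroups and the Tits building}

Let $\mb D$ be a maximal $K$-split torus of $\mb G$, with centraliser $\mb M$. Let $\mb B_0=\mb M\mb U$ and $\mb B_0^-=\mb M\mb U^-$ be opposite minimal parabolic $K$-subgroups, and let $\alpha_1,\dots,\alpha_k$ be the simple roots of $\mb D$ defined by $\mb B_0$. Let $W$ be the relative Weyl group, $w_0$ its longest element, and $n_w\in\mb G(K)$ a representative of $w\in W$. We have the Bruhat decomposition $\mb G(K)=\bigsqcup_w\mb U(K)\,n_w\mb B_0(K)$. We endow $E=X_*(\mb D)\otimes\RR$ and its dual with a $W$-invariant scalar product.

Let $\mb P_i\supset\mb B_0$ be the maximal proper parabolic $K$-subgroup whose standard Levi factor does not have $\alpha_i$ as a root. The \emph{Tits building} $\Delta$ is a simplicial complex of dimension $k-1$. Its \emph{chambers} are the groups $\ga\mb B_0\ga^{-1}$ for $\ga\in\mb G(K)$, and the vertex of \emph{type} $i$ of this chamber is $\ga\mb P_i\ga^{-1}$.

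Let $d_i$ be the dimension of the unipotent radical of $\mb P_i$. Let $e_i\in V_i=\bigwedge^{d_i}\operatorname{Lie}(\mb G)$ be the exterior product of a $K$-basis of the Lie algebra of this radical. Then $\mb P_i$ acts on $e_i$ by a $K$-character $\chi_i$, whose restriction to $\mb D$ is the sum of the roots in the radical. It is invariant under the reflections in $\alpha_j$ for $j\neq i$. Hence
\begin{equation}\label{eq:chi}
\chi_i\in\alpha_i+\sum_j\RR_{\geq0}\,\alpha_j\,,\qquad
\langle\chi_i,\alpha_j\rangle=0\ \text{ if } j\neq i\,,\qquad \langle\chi_i,\alpha_i\rangle>0\,.
\end{equation}
In particular, $\chi_1,\dots,\chi_k$ form a basis of $E^*$ and generate the dominant cone. For every $w\in W$, we have $\chi_i-w\chi_i=\sum_jm_j\alpha_j$ with all $m_j\geq0$. If $w\chi_i=\chi_i$, then $n_w\in\mb P_i(K)$. Otherwise $m_i\langle\chi_i,\alpha_i\rangle=\langle\chi_i,\chi_i-w\chi_i\rangle>0$. Thus
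\begin{equation}\label{eq:mi}
n_w\notin\mb P_i(K)\quad\Longrightarrow\quad m_i>0\,.
\end{equation}
We order $E^*$ by the cone generated by the simple roots. We will use the following standard fact, valid over every extension of $K$.
\begin{itemize}
\item[$(*)$] If $u$ belongs to $\mb U$ (resp.~$\mb U^-$), then $u\,n_we_i-n_we_i$ is a sum of weight vectors of $\mb D$ with weights strictly greater (resp.~smaller) than $w\chi_i$.
\end{itemize}
For every vertex $P=\ga\mb P_i\ga^{-1}$ of $\Delta$, the vector $\ga e_i$ depends only on $P$ up to $K^\times$. We fix one such vector and denote it by $e_P$.

\subsection{Heights and reduction theory}

Let $\Ade$ be the ad\`ele ring of $K$. We see $G$ as a subgroup of $\mb G(\Ade)$, with trivial components outside $S$. The group $\Ga$ is commensurable with $\mb G(K)\cap(G\times U^S)$, where $U^S$ is a compact open subgroup of the points of $\mb G$ over the ad\`eles outside $S$. Since the orbits of the open subgroup $G\times U^S$ are open and closed, a subset of $G$ has relatively compact image in $X$ if and only if it has relatively compact image in $\mb G(\Ade)/\mb G(K)$.

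Let $H:\mb B_0(\Ade)\to E$ be the morphism such that $\chi(H(p))=-\log|\chi(p)|_\Ade$ for every $K$-character $\chi$ of $\mb B_0$. The following statements are the classical reduction theory, see \cite{God} for number fields, \cite{Har} for function fields, and \cite{Spr} for both.

\begin{theo}\label{theo:red}
There exist a compact subset $C_0$ of $\mb G(\Ade)$ and $c\geq0$ such that
\begin{enumerate}
\item $\mb G(\Ade)=C_0\,\mb B_0(\Ade)=C_0\;\{p\in\mb B_0(\Ade):\forall j,\ \alpha_j(H(p))\geq-c\}\;\mb G(K)$.
\end{enumerate}
Furthermore,
\begin{enumerate}
\setcounter{enumi}{1}
\item the preimage by $H$ of a bounded set has relatively compact image in $\mb B_0(\Ade)/\mb B_0(K)$;
\item if $\mb L$ is a connected reductive $K$-group containing no nontrivial $K$-split torus, then $\mb L(\Ade)/\mb L(K)$ is compact.
\end{enumerate}
\end{theo}

In particular, $X$ is compact when $k=0$.

We endow $V_i$ with a $K$-basis of weight vectors of $\mb D$. For $g\in\mb G(\Ade)$ and $y\in V_i\smallsetminus\{0\}$, let $h(gy)=\prod_v\|g_vy\|_v$, the product being over all places. By the product formula, $h(gy)$ depends only on $g$ and on the line $Ky$, and $h(y)\geq1$. Multiplying $g$ on the left by an element of a given compact set changes $\log h(gy)$ by a bounded amount. For every vertex $P$ and every $g\in\mb G(\Ade)$, we define
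\[
b_P(g)=-\log h(g\,e_P)\qquad\text{and}\qquad\rho(g)=\sup_P\,b_P(g)\,.
\]
For $\ga\in\mb G(K)$, we have $b_{\ga P\ga^{-1}}(g)=b_P(g\ga)$. Hence $\rho$ is right-invariant under $\mb G(K)$. It is bounded from above on compact sets.

For every chamber $B$, with vertices $Q_1,\dots,Q_k$ of types $1,\dots,k$, let $x_B(g)\in E$ be defined by $\chi_i(x_B(g))=b_{Q_i}(g)$ for all $i$. If $B=\ga\mb B_0\ga^{-1}$ and $g\ga\in C_0\,p$ with $p\in\mb B_0(\Ade)$, then
\begin{equation}\label{eq:xB}
x_B(g)=H(p)+\bigO(1)\,.
\end{equation}
By Theorem \ref{theo:red} (1), we may therefore fix $c_0\geq0$ such that every $g\in\mb G(\Ade)$ admits a chamber $B$ with $\alpha_j(x_B(g))\geq-c_0$ for all $j$. We say that such a chamber is \emph{reduced at} $g$.

\begin{lemm}\label{lem:gap}
There exist $\kappa,c_1>0$ with the following property. Let $B$ be reduced at $g\in\mb G(\Ade)$, let $Q$ be its vertex of type $i$, and let $P\neq Q$ be another vertex of $\Delta$ of type $i$. Then
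\[
\min\big\{\,b_Q(g),\ b_Q(g)-b_P(g)\,\big\}\geq\kappa\;\alpha_i(x_B(g))-c_1\,.
\]
\end{lemm}

\proofof{} By equivariance, we may assume that $B=\mb B_0$. Let $x=x_B(g)$, and let $p\in\mb B_0(\Ade)$ be such that $g\in C_0\,p$. The lower bound on $b_Q(g)=\chi_i(x)$ follows from Equation \eqref{eq:chi}, since $\alpha_j(x)\geq-c_0$ for all $j$.

By the Bruhat decomposition, $e_P$ is a rational multiple of $u\,n_we_i$ with $u\in\mb U(K)$ and $n_w\notin\mb P_i(K)$. Write $pu=mu'$ with $m\in\mb M(\Ade)$ and $u'\in\mb U(\Ade)$, so that $H(m)=H(p)$. The group $\mb M$ preserves the weight spaces of $\mb D$, and acts on $n_we_i$ by a $K$-character extending $w\chi_i$. By $(*)$, the component of weight $w\chi_i$ of $pu\,n_we_i$ is $m\,n_we_i$. Hence $h(p\,e_P)\geq e^{-w\chi_i(H(p))}$. By Equation \eqref{eq:xB}, we obtain
\[
b_Q(g)-b_P(g)\geq(\chi_i-w\chi_i)(x)-\bigO(1)\,.
\]
The result follows from Equation \eqref{eq:mi} and the finiteness of $W$.
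\qed

\begin{lemm}\label{lem:compact}
A subset $Y$ of $G$ has relatively compact image in $X$ if and only if $\rho$ is bounded from above on $Y$. This holds in particular if every $g\in Y$ has a reduced chamber $B$ with $\max_i\alpha_i(x_B(g))$ uniformly bounded.
\end{lemm}

\proofof{} We have seen that $\rho$ is bounded from above on the preimage of any compact subset of $\mb G(\Ade)/\mb G(K)$. If $\rho$ is bounded from above on $Y$, then so are the numbers $\alpha_i(x_B(g))$ for $B$ reduced at $g\in Y$, by Lemma \ref{lem:gap}. If these numbers are bounded from above, then $x_B(g)$ is bounded. We then conclude by Equation \eqref{eq:xB} and Theorem \ref{theo:red} (2).
\qed

\subsection{Tori}\label{subsec:tori}

Let $\ft=\bigoplus_{v\in S}X_*(\mb T_v^d)\otimes\RR$, endowed with a Euclidean norm $|\cdot|$. The morphism $\log:T\to\ft$ is defined by $\lambda(\log t)=\log|\lambda(t_v)|_v$ for every $v\in S$ and every $K_v$-character $\lambda$ of $\mb T_v$. The subgroup $T^d=\prod_v\mb T^d_v(K_v)$ is cocompact in $T$, and $\log$ is proper.

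Let $\fa$ be the linear span of $\log A$, so that $\dim\fa=r$. Since the group $\log A$ contains a basis of $\fa$, there exists $d_0>0$ such that every point of $\fa$ is at distance at most $d_0$ from $\log A$.

\section{The cuspidal regions of a torus orbit}\label{sec:regions}

In this section, we fix $g\in G$. The constants may depend on $A$, but not on $g$.

\subsection{Heights along an orbit}

Let $P$ be a vertex of $\Delta$. For $v\in S$, let $g_ve_P=\sum_\lambda y_{v,\lambda}$ be the decomposition into weight vectors of $\mb T_v^d$. Let $\Lambda_P\subset\ft^*$ be the finite nonempty set of the sums $\lambda=\sum_{v\in S}\lambda_v$ such that $y_{v,\lambda_v}\neq0$ for all $v\in S$. For such a $\lambda$, let
\[
c_{P,\lambda}=-\sum_{v\in S}\log\|y_{v,\lambda_v}\|_v-\sum_{v\notin S}\log\|e_P\|_v\,.
\]
We define a function on the real vector space $\fa$ by
\begin{equation}\label{eq:beta}
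\beta_P(\xi)=\min_{\lambda\in\Lambda_P}\big(c_{P,\lambda}-\lambda(\xi)\big)\,.
\end{equation}
The sets $\Lambda_P$ lie in a finite set independent of $P$ and $g$. Hence the functions $\beta_P$ are all $L$-Lipschitz for some $L>0$. The norm of a vector is comparable to the largest norm of its weight components, and $T/T^d$ is compact. Therefore, uniformly in $P$, $a\in A$ and $\xi\in\fa$, we have
\begin{equation}\label{eq:compare}
\beta_P(\xi)=b_P(ag)+\bigO\big(1+|\xi-\log a|\big)\,.
\end{equation}

Let $\beta^*_P$ be the supremum of the $\beta_Q$ over the vertices $Q\neq P$ of the same type as $P$. It is finite by Equation \eqref{eq:compare}, and $L$-Lipschitz. For $R>0$ and $\xi\in\fa$, we define
\[
\delta_P=\min\{\beta_P,\ \beta_P-\beta_P^*\}\,,\qquad
\Omega_P(R)=\{\delta_P>R\}\,,\qquad
\Omega(R)=\bigcup_P\Omega_P(R)\,,
\]
and $\sigma_R(\xi)=\{P:\xi\in\Omega_P(R)\}$. The open sets $\Omega_P(R)$ are the \emph{cuspidal regions} of the orbit.

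\begin{lemm}\label{lem:regions}
There exists $R_0>0$ such that the following holds for every $R\geq R_0$.
\begin{enumerate}
\item For every $\xi\in\Omega(R)$, the set $\sigma_R(\xi)$ is a simplex of $\Delta$.
\item A bounded subset of $\fa$ meets only finitely many of the sets $\Omega_P(R)$.
\item For every $d\geq0$, there exists a compact subset of $X$, independent of $g$, which contains $ag\Ga$ whenever $a\in A$ and $\log a$ is at distance at most $d$ from $\fa\smallsetminus\Omega(R)$.
\end{enumerate}
\end{lemm}

\proofof{} (1) Let $a\in A$ with $|\xi-\log a|\leq d_0$, and let $B$ be reduced at $ag$. If $P$ is not a vertex of $B$, and if $Q$ is the vertex of $B$ of the same type, then $b_P(ag)-b_Q(ag)\leq\kappa c_0+c_1$ by Lemma \ref{lem:gap}. By Equation \eqref{eq:compare}, the number $\delta_P(\xi)$ is then at most some constant $R_0>0$. Hence for $R\geq R_0$, every element of $\sigma_R(\xi)$ is a vertex of $B$.

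(2) Let $P\neq Q$ be of the same type, $\xi\in\Omega_P(R)$ and $\eta\in\Omega_Q(R)$. The $2L$-Lipschitz function $\beta_P-\beta_Q$ is greater than $R$ at $\xi$ and less than $-R$ at $\eta$. Thus $|\xi-\eta|\geq R/L$, and the claim follows.

(3) Let $\xi\in\fa\smallsetminus\Omega(R)$ with $|\xi-\log a|\leq d$. Let $B$ be reduced at $ag$, with vertices $Q_1,\dots,Q_k$. By Lemma \ref{lem:gap} and Equation \eqref{eq:compare}, we have
\[
R\geq\delta_{Q_i}(\xi)\geq\kappa\,\alpha_i(x_B(ag))-\bigO(1+d)
\]
for every $i$. We conclude by Lemma \ref{lem:compact}.
\qed

\subsection{Mapping spheres to the Tits building}

For $R\geq R_0$, we define a map $\varphi_R$ from $\Omega(R)$ to the geometric realisation of $\Delta$ by
\[
\varphi_R(\xi)=\frac{\sum_P\max\{0,\delta_P(\xi)-R\}\;P}{\sum_P\max\{0,\delta_P(\xi)-R\}}\;.
\]
By Lemma \ref{lem:regions}, it is well defined and continuous, and $\varphi_R(\xi)$ lies in the simplex $\sigma_R(\xi)$.

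Let $\fb$ be a linear subspace of $\fa$ of dimension $m+1\geq1$. Let $\Sigma$ be a sphere of $\fb$ centred at $0$, of positive radius, and assume that $\Sigma\subset\Omega(R)$. We denote by $\Delta(\Sigma,R)$ the finite subcomplex of $\Delta$ formed by the simplices $\sigma_R(\xi)$ for $\xi\in\Sigma$ and their faces. Homology is reduced and has integer coefficients, and $[\Sigma]$ is the fundamental class for a fixed orientation of $\fb$.

\begin{lemm}\label{lem:degree}
For every vertex $P$ of $\Delta(\Sigma,R)$, let $\lambda_P\in\Lambda_P$ be such that $c_{P,\lambda_P}\leq R$. Let $\psi:\Delta(\Sigma,R)\to\fb^*$ be the map, affine on simplices, sending $P$ to the restriction of $-\lambda_P$. Then $\psi$ does not vanish, and the class $\psi_*(\varphi_R)_*[\Sigma]$ is nonzero in $\widetilde H_m(\fb^*\smallsetminus\{0\})$.
\end{lemm}

\proofof{} Let $\xi\in\Sigma$ and $P\in\sigma_R(\xi)$. By Equation \eqref{eq:beta}, we have $-\lambda_P(\xi)\geq\beta_P(\xi)-c_{P,\lambda_P}>0$. Hence all linear forms in the image by $\psi$ of the simplex $\sigma_R(\xi)$ are positive at $\xi$, and $\psi$ does not vanish. Since $\psi(\varphi_R(\xi))$ and $\langle\xi,\cdot\,\rangle$ are both positive at $\xi$, the segment between them avoids $0$. Thus $\psi\circ\varphi_R$ is homotopic to $\xi\mapsto\langle\xi,\cdot\,\rangle$, which is a homotopy equivalence from $\Sigma$ to $\fb^*\smallsetminus\{0\}$.
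\qed

Since $\min_\lambda c_{P,\lambda}=\beta_P(0)$, weights $\lambda_P$ as in this lemma exist as soon as
\begin{equation}\label{eq:Rg}
R\geq R_g\,,\qquad\text{where}\qquad R_g=\max\big\{R_0,\ \sup_P\beta_P(0)\big\}\,.
\end{equation}
By Equation \eqref{eq:compare}, the number $R_g$ remains bounded when $g$ varies in a compact set.

\section{Orbits of rank at least the rational rank}\label{sec:rank}

\subsection{Counting the returns to a compact set}\label{subsec:recur}

\proofof{ of Theorem \ref{theo:recur}} If $k=0$, we take $C'=X$. Assume that $k\geq1$. Write $x=g\Ga$ with $g$ in a compact subset of $G$ depending only on $C$, and fix $R$ such that $R\geq R_g$ for all these $g$. Let $Y=\fa\smallsetminus\Omega(R)$.

We claim that $Y$ meets every sphere $\Sigma$ centred at $0$ in every $(k+1)$-dimensional subspace of $\fa$. Otherwise, Lemma \ref{lem:degree} would give a nonzero class in $\widetilde H_k(\Delta(\Sigma,R))$, whereas $\Delta$ has dimension $k-1$.

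For every integer $s\geq1$, let $Y_s$ be a maximal $1$-separated subset of $\{\xi\in Y:|\xi|=s\}$. By the claim, every $(k+1)$-dimensional subspace of $\fa$ passes at distance at most $1$ from a point of $Y_s$. For the rotation-invariant probability measure on these subspaces, those passing at distance at most $1$ from a given point of norm $s$ have measure $\bigO(s^{-(r-k-1)})$. Indeed, this is the normalised measure of the set of unit vectors at distance at most $1/s$ from a fixed subspace of codimension $r-k-1$. Hence $\operatorname{Card}Y_s\geq c's^{r-k-1}$, where $c'>0$ depends only on $r$ and $k$.

Let $d=d_0+1$. For $t\geq 2d+2$, the union of the sets $Y_s$ for $s\leq t-d$ is $1$-separated, and its cardinality is at least a constant times $t^{r-k}$. For every $\xi$ in this union, the set
\[
A_\xi=\{a\in A:|\log a-\xi|\leq d\}
\]
contains a translate of the neighbourhood $\{a\in A:|\log a|\leq1\}$ of the identity. The sets $A_\xi$ have bounded overlap, and their elements satisfy $|\log a|\leq t$. By Lemma \ref{lem:regions} (3), all the sets $A_\xi\,x$ lie in one compact set $C'$. This proves the result for $t\geq2d+2$. For smaller $t$, it suffices to add to $C'$ the points $ax$ with $|\log a|\leq1$ and $x\in C$, and to decrease $c$.
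\qed

\noindent{\bf Remark. } The exponent is attained by $A=\mb D(K_S)$ and $x=\Ga$, for which $r=k\operatorname{Card}S$. Indeed, if $P=n_w\mb P_i\,n_w^{-1}$, then $b_P(a)=w\chi_i(H(a))+\bigO(1)$. If $a\Ga$ stays in a compact set, then all the numbers $w\chi_i(H(a))$ are bounded from above, so that $H(a)$ is bounded. This confines $\log a$ to a bounded neighbourhood of a subspace of $\fa$ of dimension $r-k$.

\subsection{The cycle of a divergent orbit}

In this subsection, we assume that $r=k\geq1$ and that $Ag\Ga$ is divergent. Let $\Sigma_t$ be the sphere of radius $t$ centred at $0$ in $\fa$. By Lemma \ref{lem:regions} (3) with $d=d_0$, the set $\fa\smallsetminus\Omega(R)$ is bounded for every $R\geq R_0$. For $t$ large enough in terms of $R$, we may thus consider
\[
z=(\varphi_R)_*[\Sigma_t]\in\widetilde H_{k-1}(\Delta)\,.
\]
By a radial homotopy, this class does not depend on the large radius $t$. It does not depend on $R$ either. Indeed, if $R'\geq R$ and $\xi\in\Omega(R')$, then $\varphi_R(\xi)$ and $\varphi_{R'}(\xi)$ both lie in the simplex $\sigma_R(\xi)$, so that $\varphi_R$ and $\varphi_{R'}$ are homotopic on $\Omega(R')$.

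Since $\Delta$ has dimension $k-1$, its reduced homology in this degree is its group of reduced simplicial cycles, and the same holds for its subcomplexes. Hence $z$ is, in a unique way, a finite integral combination of oriented chambers. Let $\mathcal C$ be the finite set of chambers having a nonzero coefficient in $z$, and let $\mathcal V$ be the set of their vertices.

\begin{prop}\label{prop:cones}
For every $P\in\mathcal V$, let $\lambda_P$ be an arbitrary element of $\Lambda_P$. Then
\[
\fa^*=\bigcup_{B\in\mathcal C}\ \ \sum_{P\text{ vertex of }B}\RR_{\geq0}\;{\lambda_P}_{\mid\fa}\;.
\]
\end{prop}

\proofof{} Since $\mathcal V$ is finite and independent of $R$, we may choose $R\geq R_g$ such that $R\geq c_{P,\lambda_P}$ for all $P\in\mathcal V$. For $P\notin\mathcal V$, Equation \eqref{eq:Rg} provides $\lambda_P\in\Lambda_P$ with $c_{P,\lambda_P}\leq R$. Let $t$ be large, and let $\psi:\Delta(\Sigma_t,R)\to\fa^*\smallsetminus\{0\}$ be the map of Lemma \ref{lem:degree}.

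The class $(\varphi_R)_*[\Sigma_t]$ is a simplicial cycle of $\Delta(\Sigma_t,R)$, equal to $z$ when seen in $\Delta$. Hence the union $\Delta_{\mathcal C}$ of the closed chambers of $\mathcal C$ is a subcomplex of $\Delta(\Sigma_t,R)$ carrying $z$, and $\psi_*z\neq0$ by Lemma \ref{lem:degree}.

Assume that $\psi(\Delta_{\mathcal C})$ does not meet the ray $\RR_{>0}\,\theta$, for some $\theta\in\fa^*\smallsetminus\{0\}$. Then it is contained in $\fa^*\smallsetminus\RR_{\geq0}\,\theta$, which is star-shaped with respect to $-\theta$. This gives $\psi_*z=0$, a contradiction. Thus $\psi(\Delta_{\mathcal C})$ meets every ray, which is the statement up to a change of sign.
\qed

\proofof{ of Theorem \ref{theo:obvious}} Assume that $Ag\Ga$ is divergent, and let $\xi\in\fa\smallsetminus\{0\}$. If every $P\in\mathcal V$ had a weight $\lambda_P\in\Lambda_P$ with $\lambda_P(\xi)\geq0$, then all the cones in Proposition \ref{prop:cones} would lie in a closed half-space, which is impossible. Hence the continuous and positively homogeneous function
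\[
\xi\mapsto\max_{P\in\mathcal V}\ \min_{\lambda\in\Lambda_P}\ \big(-\lambda(\xi)\big)
\]
is positive outside $0$. It is therefore at least $\epsilon|\xi|$ for some $\epsilon>0$. By Equations \eqref{eq:beta} and \eqref{eq:compare}, the function $a\mapsto\max_{P\in\mathcal V}b_P(ag)-\epsilon|\log a|$ is bounded from below on $A$. Since $h(ag\,e_P)$ is a constant multiple of $\|ag\,e_P\|_S$, the vectors $e_P$ for $P\in\mathcal V$ have the required property.

Conversely, let $y$ be a nonzero $K$-rational vector. As $\Ga$ is relatively compact in the ad\`elic points of $\mb G$ outside $S$, the product $\prod_{v\notin S}\|\ga y\|_v$ is bounded for $\ga\in\Ga$. By the product formula, $\|\ga y\|_S$ has a positive lower bound. So does $\|g'y\|_S$ when $g'\Ga$ varies in a compact subset of $X$. The inequality of the statement thus implies that the orbit is divergent.
\qed

\section{Orbits of maximal split tori}\label{sec:max}

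In this section and the next one, $T$ is as in Theorem \ref{theo:max}.

\subsection{Rationality of the divergent orbits}

\proofof{ of Theorem \ref{theo:max} \eqref{max1}} Assume that $Tg\Ga$ is divergent. The rank of $T$ is $r=\sum_{v\in S'}r_v\geq1$, where $r_v\geq k$ is the $K_v$-rank of $\mb G$. By Theorem \ref{theo:recur}, we have $r\leq k$. Hence $k\geq1$, $S'=\{v\}$ and $r_v=k$.

It follows that $\mb D$ is a maximal $K_v$-split torus, that $\mb B_0$ is a minimal parabolic $K_v$-subgroup, and that $W$ is also the Weyl group over $K_v$. Maximal $K_v$-split tori are conjugate under $\mb G(K_v)$. Up to translating the orbit, we may therefore assume that $\mb T_v^d=\mb D$. We apply Proposition \ref{prop:cones} to $A=\mb D(K_v)$, for which $\fa=E$.

Let $B=\ga\mb B_0\ga^{-1}$ be a chamber. By the Bruhat decomposition over $K_v$, there exists a unique $w=w_B\in W$ such that $g_v\ga\in\mb U(K_v)\,n_w\mb B_0(K_v)$. If $P$ is the vertex of type $i$ of $B$, then $g_ve_P$ is a multiple of $u\,n_we_i$ for some $u\in\mb U(K_v)$. By $(*)$, the set $\Lambda_P$ has a least element $\lambda_P$, and $\lambda_P=w_B\chi_i$. This least element depends only on $P$.

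With this selection of weights, the cone of $B$ in Proposition \ref{prop:cones} is the image by $w_B$ of the dominant cone. An interior point of the dominant cone lies in none of its other images under $W$. Hence $w_B=1$ for some chamber $B$. In other words, there exists $\ga\in\mb G(K)$ with
\[
g_v\ga\in\mb B_0(K_v)\,.
\]
We now argue in the same way with the decomposition $\mb G(K_v)=\bigsqcup_w\mb U^-(K_v)\,n_w\mb B_0(K_v)$, the greatest elements of the sets $\Lambda_P$, and the image by $w_0$ of the dominant cone. This gives $\ga'\in\mb G(K)$ with
\[
g_v\ga'\in\mb U^-(K_v)\,n_{w_0}\mb B_0(K_v)=n_{w_0}\mb B_0(K_v)\,.
\]
The rational element $\ga^{-1}\ga'$ thus lies in the Bruhat cell of $w_0$. Write $\ga^{-1}\ga'=u\,n_{w_0}p$ with $u\in\mb U(K)$ and $p\in\mb B_0(K)$. Then $g_v\ga u=g_v\ga'p^{-1}n_{w_0}^{-1}$ belongs to $\mb B_0(K_v)\cap\mb B_0^-(K_v)=\mb M(K_v)$. Therefore $g_v^{-1}\mb D\,g_v=(\ga u)\mb D(\ga u)^{-1}$, which is defined and split over $K$.

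Conversely, assume that $S'=\{v\}$ and that $g_v^{-1}\mb T_v^d\,g_v$ is a $K$-split torus. It is then a maximal one, and we may take it for $\mb D$. When $a$ tends to infinity in $\mb D(K_v)$, the number $\min_{w,i}\|a\,n_we_i\|_v$ tends to $0$. By Lemma \ref{lem:compact}, the orbit $\mb D(K_v)\Ga$ is divergent. So are its translate $T^dg\Ga$ and, since $T/T^d$ is compact, the orbit $Tg\Ga$.
\qed

\subsection{A compact set meeting every orbit}

Assertion \eqref{max2} is clear if $k=0$, so we assume that $k\geq1$. It suffices to treat the case where $S'=\{v\}$ and $\mb T_v$ is a maximal $K_v$-split torus. Up to conjugation, we may assume that $\mb D\subset\mb T_v\subset\mb Q\subset\mb B_0$, where $\mb Q$ is a minimal parabolic $K_v$-subgroup.

\begin{lemm}\label{lem:expand}
There exists a finite subset $F$ of $T$ such that, for every $g'\in\mb G(K_v)$, some $f\in F$ satisfies $\|fg'e_i\|_v>2\,\|g'e_i\|_v$ for all $i\in\{1,\dots,k\}$.
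\end{lemm}

\proofof{} Let $g'\in\mb G(K_v)$, and let $w$ be the element of the Weyl group over $K_v$ indexing the Bruhat cell of $g'$ with respect to $\mb Q$. As in $(*)$, the vector $g'e_i$ has a nonzero component of weight $w({\chi_i}_{\mid\mb T_v})$ for every $i$. These $k$ characters of $\mb T_v$ are linearly independent, since the restrictions of the $\chi_i$ to $\mb D$ are. Hence they all have absolute value greater than $1$ on some element of $T$. A large power of this element satisfies the required inequalities. These inequalities define an open subset of $\mb G(K_v)/\mb Q(K_v)$, and this space is compact.
\qed

\proofof{ of Theorem \ref{theo:max} \eqref{max2}} For $g\in G$, let $\rho_i(g)$ be the supremum of $b_P(g)$ over the vertices $P$ of type $i$. Let $y(g)\in E$ be defined by $\chi_i(y(g))=\rho_i(g)$ for all $i$. Let $B=\ga\mb B_0\ga^{-1}$ be reduced at $g$, with vertices $Q_1,\dots,Q_k$. By Lemma \ref{lem:gap}, we have $y(g)=x_B(g)+\bigO(1)$. In particular, the numbers $\alpha_i(y(g))$ are uniformly bounded from below.

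Let $f\in F$ be given by Lemma \ref{lem:expand} for $g'=g_v\ga$, and write $y=y(g)$ and $y'=y(fg)$. Since $F$ is finite, we have $b_P(fg)=b_P(g)+\bigO(1)$ uniformly in $P$, and hence $y'-y=\bigO(1)$. By Lemma \ref{lem:gap}, there exists $R_1>0$ such that, if $\alpha_i(y)\geq R_1$, then $Q_i$ realises both suprema $\rho_i(g)$ and $\rho_i(fg)$. In that case $\chi_i(y'-y)\leq-\log2$, by the choice of $f$.

By Equation \eqref{eq:chi}, the bases $(\alpha_i)$ and $(\chi_i/\langle\chi_i,\alpha_i\rangle)$ of $E^*$ are dual for the scalar product. Therefore
\[
|y'|^2-|y|^2=2\sum_{i=1}^k\frac{\alpha_i(y)\;\chi_i(y'-y)}{\langle\chi_i,\alpha_i\rangle}+|y'-y|^2
\leq-2\log2\sum_{i\,:\,\alpha_i(y)\geq R_1}\frac{\alpha_i(y)}{\langle\chi_i,\alpha_i\rangle}+\bigO(1)\,.
\]
Since $\max_i\alpha_i(y)$ tends to $+\infty$ with $|y|$, there exists $R_2$, independent of $g$, such that $|y'|^2\leq|y|^2-1$ whenever $|y|\geq R_2$. By iteration, we find $t\in T$ with $|y(tg)|<R_2$. We conclude by Lemma \ref{lem:compact}.
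\qed

\section{Closed orbits}\label{sec:closed}

Here $k=0$ is allowed. Recall that, by Baire's theorem, if $N$ is a closed subgroup of $G$ and if $N\Ga$ is closed, then the map $N/(N\cap\Ga)\to X$ is a homeomorphism onto its closed image, hence is proper.

\subsection{Reduction to divergent orbits in a centraliser}

\proofof{ of Theorem \ref{theo:max} \eqref{max3}} Replacing each $\mb T_v$ by $g_v^{-1}\mb T_v\,g_v$, we may assume that $g$ is the identity. Let $\Ga_T=T\cap\Ga$. If $S'\neq S$, then $\Ga_T$ is trivial, since $\Ga$ injects in every factor of $G$. This proves the first claim. Assume from now on that $S'=S$.

\medskip
Suppose that $\mb H$ is a $K$-torus with $\mb T_v^d\subset\mb H\subset\mb T_v$ for all $v\in S$. The algebra of regular functions on $\mb G$ that are right-invariant under $\mb H$ has finitely many generators $\phi_1,\dots,\phi_m$ over $K$, and they separate the cosets of $\mb H$ (see \cite[Chap.~1, \S2]{MFK}). These functions lie in a finite-dimensional $K$-subspace $V$ invariant under right translations. The stabiliser in $G$ of $\phi=(\phi_1,\dots,\phi_m)\in V^m$ is then $\mb H(K_S)$. The orbit $\Ga\phi$ has bounded denominators outside $S$, hence is closed in $V^m\otimes_KK_S$. Thus $\Ga\,\mb H(K_S)$ is closed in $G$, and so is its inverse $\mb H(K_S)\Ga$. Since $T/\mb H(K_S)$ is compact, the orbit $T\Ga$ is closed.

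\medskip
Conversely, assume that $T\Ga$ is closed, so that $T/\Ga_T\to X$ is proper. Let $\mb H_0$ be the identity component of the Zariski closure of $\Ga_T$ in $\mb G$. As $\Ga_T$ consists of rational points, $\mb H_0$ is a smooth $K$-group. It is contained in every $\mb T_v$, hence is a torus. Let $\mb H_{0,v}^d$ be its maximal $K_v$-split subtorus. Since $\Ga_T\cap\mb H_0(K)$ has finite index in $\Ga_T$, we have
\begin{equation}\label{eq:logGa}
\log\Ga_T\subset\ft_0\,,\qquad\text{where}\qquad\ft_0=\bigoplus_{v\in S}X_*(\mb H_{0,v}^d)\otimes\RR\,.
\end{equation}

The centraliser $\mb L$ of $\mb H_0$ in $\mb G$ is a connected reductive $K$-group containing every $\mb T_v$. Let $\mb L'$ be its derived group, and let $\mb Z\supset\mb H_0$ be its maximal central torus. Both are defined over $K$. The maximal $K_v$-split torus $\mb T_v^d$ of $\mb L$ is the almost direct product of the maximal $K_v$-split subtorus of $\mb Z$ and of a maximal $K_v$-split torus $\mb T'_v$ of $\mb L'$. Let $T'=\prod_{v\in S}\mb T'_v(K_v)$.

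Since $\mb Z\cap\mb L'$ is finite, the linear span of $\log T'$ meets $\ft_0$ only at $0$. By Equation \eqref{eq:logGa}, the map $T'\to T/\Ga_T$ is proper. Hence $T'\Ga$ is divergent in $X$. Its orbit map factors through the $S$-arithmetic quotient $\mb L'(K_S)/(\Ga\cap\mb L'(K))$, so the $T'$-orbit of the base point is divergent in this quotient too. By Assertion \eqref{max1} applied to $\mb L'$, either all the tori $\mb T'_v$ are trivial, or $S=\{v\}$ and $\mb T'_v$ is defined over $K$. In both cases $\mb J=\mb Z\,\mb T'_v$ is a $K$-torus independent of $v$, and it contains every $\mb T_v^d$. By maximality, $\mb T_v^d$ is the maximal $K_v$-split subtorus of $\mb J$.

Write $\mb J=\mb J_1\mb J_2$, with $\mb J_1$ split and $\mb J_2$ anisotropic over $K$. Let $\mb J^d_{2,v}$ be the maximal $K_v$-split subtorus of $\mb J_2$. Then
\begin{equation}\label{eq:TJ}
\mb T_v^d=\mb J_1\,\mb J^d_{2,v}\,.
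\end{equation}
By Theorem \ref{theo:red} (3), the group $J=\prod_{v\in S}\mb J^d_{2,v}(K_v)$ has relatively compact image in $X$, hence in $T/\Ga_T$. By Equation \eqref{eq:logGa}, the group $\log J$ stays at bounded distance from $\ft_0$, and is therefore contained in $\ft_0$. This means that $\mb J^d_{2,v}\subset\mb H_0$ for every $v\in S$. By Equation \eqref{eq:TJ}, the $K$-torus $\mb H=\mb J_1\mb H_0$ satisfies $\mb T_v^d\subset\mb H\subset\mb T_v$ for every $v\in S$.
\qed

\subsection{Values of decomposable forms}

\proofof{ of Corollary \ref{coro:forms}} Let $\mb G=\operatorname{SL}_n$ and $\Ga=\operatorname{SL}_n(\mathcal O_S)$. Let $\mb T_v$ be the maximal torus of $\mb G$, split over $K_v$, which is diagonal in the coordinates given by the linear factors of $f_v$. Then $T$ is an open subgroup of finite index of the stabiliser $N$ of $f$ in $G$.

Since $\mathcal O_S$ is infinite, there is a finite subset of $\mathcal O_S^{\,n}$ at which evaluation is an injective linear map on the forms of degree $n$ over $K_S$. The values of the forms $f\circ\ga$, for $\ga\in\Ga$, at these points lie in the closed discrete set $f(\mathcal O_S^{\,n})$. Hence $\{f\circ\ga:\ga\in\Ga\}$ is closed, and so is its preimage $N\Ga$ under $g\mapsto f\circ g$. The $T$-orbits in $N/(N\cap\Ga)$ are open, hence closed. Thus $T\Ga$ is closed in $X$.

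By Theorem \ref{theo:max} \eqref{max3}, there exists a $K$-torus $\mb H$ equal to $\mb T_v$ over $K_v$ for every $v\in S$. The space of $\mb H$-invariant forms of degree $n$ is defined over $K$. Over $K_v$, it is the line spanned by $f_v$. Any nonzero $K$-rational element $f_0$ of this space has the required property.
\qed

\end{document}
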